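# The homotopy theory of C\*-algebras, by killing the Toeplitz algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Østvær's theorem constructing the unstable and stable homotopy theories of C\*-algebras. We show that the stable theory already lives on the category of pointed C\*-spaces: it is obtained from the unstable theory by making the reduced Toeplitz algebra contractible. One argument therefore constructs both theories, with their products and compact generators, and no general stabilization theorem is needed. We also show that Kasparov's category embeds in the stable homotopy category and that the endomorphism ring of the sphere spectrum is ℤ.

## 1. The theorem

### Setting

Let 𝒜 be a small skeleton of the category of separable C\*-algebras. As in [Øs], fix one of two conventions:

- ⊗ is the maximal tensor product, and all extensions are *admissible*;
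- ⊗ is the minimal tensor product, and the *admissible* extensions are those with a completely positive splitting.

In both cases A⊗− preserves admissible extensions.

Let 𝕂 be the compact operators and 𝒮 = C₀(ℝ). Let 𝒯 be the Toeplitz algebra, generated by the unilateral shift v, and put e = 1−vv\* ∈ 𝕂. Let 𝒯₀ be the kernel of the character of 𝒯 with v ↦ 1.

Let V be the category of cubical sets or of simplicial sets, pointed or not. The category of *C\*-spaces* is M = Fun(𝒜,V). Write yA = Hom(A,−), with a disjoint base point in the pointed case. Day convolution makes M a biclosed monoidal category with unit yℂ, and

(yA⊗L) ⊗ (yB⊗L′) = y(A⊗B) ⊗ (L⊗L′) for L, L′ ∈ V.  (1)

Call Z ∈ M **local** if its values are fibrant and the following hold.

- **(E)** Z(0) is contractible, and for each admissible extension 0→J→B→Q→0 the map Z(J) → holim(Z(0)→Z(Q)←Z(B)) is a weak equivalence.
- **(K)** Each corner embedding a ↦ e⊗a induces a weak equivalence Z(A) → Z(𝕂⊗A).
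- **(H)** Each map Z(A) → Z(C[0,1]⊗A) is a weak equivalence.

In the pointed case put C = S¹⊗y𝒮 and Z^A = Z(A⊗−). The right adjoint of C⊗− is Ω_C Z = ΩZ^𝒮.

Let Spt be the category of sequences (Eₙ) in M with maps C⊗Eₙ → Eₙ₊₁, and let Spt^Σ be the category of symmetric C-spectra. In either category, Fₙ is the left adjoint of E ↦ Eₙ, and Σ^∞ = F₀. An **Ω_C-spectrum** is a spectrum whose terms are local and whose maps Eₙ → Ω_C Eₙ₊₁ are pointwise weak equivalences.

The main theorem of [Øs] is the construction carried out in its §§3.1–3.5, 4.1, 4.3 and 4.5.

**Theorem A (Østvær).**

1. M has a left proper, combinatorial, monoidal V-model structure M^un whose cofibrations are the projective ones and whose fibrant objects are the local functors. It also has a left proper combinatorial V-model structure with the same weak equivalences and with the monomorphisms as cofibrations. The objects yA⊗Sⁿ are compact generators of the pointed homotopy category H\*.
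2. Spt has a left proper combinatorial V-model structure whose cofibrations are the projective ones and whose fibrant objects are the Ω_C-spectra.
3. Its homotopy category SH\* is triangulated and is compactly generated by the objects Fₘ(yA⊗Sⁿ). Admissible extensions give distinguished triangles. SH\* is closed symmetric monoidal, and Σ^∞: H\* → SH\* is symmetric monoidal and makes C invertible.
4. Spt^Σ has a left proper, combinatorial, symmetric monoidal model structure described as in (2). On it C∧− is a Quillen equivalence. The forgetful functor Spt^Σ → Spt is a right Quillen equivalence.
5. The cubical and simplicial theories are Quillen equivalent.

Two points of interpretation are needed. First, the geometric product of cubical sets is not symmetric, so (4) has to be read in its simplicial version, which [Øs] also states. Everything else is proved for both choices of V. Second, pointing Hom(A,−) by the zero map gives yA/y0 instead of yA. These two are weakly equivalent in M^un, because y0 ≃ ∗ and the structure with monomorphisms is left proper. We use yA because it is projectively cofibrant.

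### Earlier proofs

Østvær performs three successive unstable localizations and then stabilizes, following Hovey [Ho2] and Jardine [Ja1]. The stable part uses an infinite stabilization functor, finite generation of the model structures, a cyclic permutation homotopy on C⊗C⊗C, and layer filtrations. For the last assertion of (4) he refers to Jardine's argument with bispectra, which he describes as "rather long".

I know of no later proof written specifically for Theorem A. The shortest route I know in the present literature is to localize once and then quote a general stabilization theorem. One can use Robalo's comparison of formal inversion, telescopes and symmetric spectra [Ro, §4], which again needs the cyclic permutation condition. Alternatively, one can note that C ≃ S² and use Lurie's tensor product with spectra [Lu2, §4.8]. Related categories are stabilized in this way in [Ma] and in the introduction of [Bu]. On these routes the difficulty lies in the quoted stabilization theorem.

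### What is new

Call a pointed local functor Z **periodic** if it also satisfies

- **(T)** Z(𝒯₀⊗A) is contractible for every A.

**Theorem B.** Pointed C\*-spaces have a left proper, combinatorial, monoidal V-model structure M^st with the projective cofibrations and with the periodic functors as fibrant objects. It is stable, and C is isomorphic to the unit in its homotopy category. Both suspension spectrum functors M^st → Spt and M^st → Spt^Σ are left Quillen equivalences.

We prove Theorems A and B together in §§3–5. The stable smash product is just the Day convolution, and the stable generators are the unstable ones. None of the stabilization machinery listed above is used, and no result of [Øs] is used. In their place is one computation with a 2×2 matrix, given in full.

That computation is Cuntz's [Cu1]. Bunke [Bu, §§6–7] used it to show that Ω² projects a certain small ∞-category of C\*-algebras onto a stable subcategory, and Lemma 2 is the counterpart for functors. The last step in §5 follows Hovey's argument for an endofunctor that is already a Quillen equivalence [Ho2, §§5, 9]. The unstable part is a streamlining by standard methods. The contribution is Theorem B and the resulting proof of Theorem A.

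## 2. Standard tools

Write Map for derived mapping spaces, [ , ] for maps in a homotopy category, and □ for the pushout product.

**Spaces and diagrams.** V is a proper, combinatorial, monoidal model category. Filtered colimits in V preserve weak equivalences, fibrant objects and homotopy pullbacks. Triangulation is a strong monoidal left Quillen equivalence from cubical to simplicial sets [Ci, Ja2].

M has projective and injective model structures with the pointwise weak equivalences [Lu1, A.2.8.2]. Both are left proper combinatorial V-model categories, and Map(yA,Z) ≃ Z(A). The projective structure is generated by the maps yA⊗i, where i is a generating cofibration or generating trivial cofibration of V. It is monoidal by (1).

**(L) Localization** (Smith; see [Ba, Theorem 4.7]). Let N be a left proper combinatorial model category and Λ a set of maps. There is a left proper combinatorial model structure with the same cofibrations, whose fibrant objects are the fibrant Z such that Map(λ,Z) is an equivalence for all λ ∈ Λ. Its weak equivalences are the maps f such that Map(f,Z) is an equivalence for all such Z. Between its fibrant objects, the weak equivalences and fibrations are those of N. Østvær also takes this theorem as given.

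We use three elementary criteria.

- **(Q1)** A Quillen pair remains one after left Bousfield localization of both sides, provided its right adjoint preserves the new fibrant objects [Hi, 3.3.16, 8.5.4].
- **(Q2)** A Quillen pair is a Quillen equivalence if the derived unit is a weak equivalence and the right adjoint reflects weak equivalences between fibrant objects [Ho1, 1.3.16].
- **(Q3)** A model structure is determined by its cofibrations and its fibrant objects [Ri, 15.3.1].

From operator algebras we use Coburn's theorem that 𝒯 is the universal C\*-algebra generated by an isometry [Co]. We also use the cone and Toeplitz extensions

0 → 𝒮 → C₀(0,1] → ℂ → 0,  0 → 𝕂 → 𝒯₀ → 𝒮 → 0.  (2)

Both are admissible. Completely positive splittings send 1 to the identity function, and a symbol to its Toeplitz operator, respectively.

## 3. Periodicity

**Lemma 1 (Cuntz).** *Let G: 𝒜 → Ab be homotopy invariant and split exact, and suppose it inverts corner embeddings. Then G(𝒯₀) = 0.*

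*Proof.* Split exactness gives G(A⊕A) = G(A)⊕G(A). Hence G(φ+ψ) = G(φ)+G(ψ) for homomorphisms with orthogonal ranges. Put

D = { (x,t) ∈ (𝒯⊗𝒯)⊕𝒯 : x − t⊗1 ∈ 𝕂⊗𝒯 }.

The extension 0 → 𝕂⊗𝒯 → D → 𝒯 → 0 is split by t ↦ (t⊗1,t). So G(j) is injective, where j: 𝒯 → D is given by j(t) = (e⊗t, 0).

For an isometry w ∈ 𝒯, let φ_w: 𝒯 → 𝒯 be the homomorphism with v ↦ w. On ℓ²⊗ℓ² = ℓ²⊕ℓ²⊕⋯ consider the self-adjoint unitary

$$u_w=\begin{pmatrix}1-ww^*&w\\ w^*&0\end{pmatrix}\oplus1\oplus1\oplus\cdots\ \in\ 1+\mathbb K\otimes\mathcal T .$$

The operator u_w(v⊗1) sends (ξ₀,ξ₁,ξ₂,…) to (wξ₀,0,ξ₁,ξ₂,…). Thus

u_w(v⊗1) = v(1−e)⊗1 + e⊗w.  (3)

The element (v(1−e)⊗1, v) is an isometry in the corner of D cut out by ((1−e)⊗1, 1). It defines a homomorphism β: 𝒯 → D whose range is orthogonal to that of j. By (3), the homomorphism β + jφ_w sends v to (u_w(v⊗1), v).

The unitaries exp(iπs(1−u_w)/2), for 0 ≤ s ≤ 1, join 1 to u_w inside 1+𝕂⊗𝒯. Hence β + jφ_w is homotopic to the homomorphism with v ↦ (v⊗1, v). It follows that G(β) + G(j)G(φ_w) is independent of w, and therefore so is G(φ_w).

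Now φ_v is the identity, while φ₁ vanishes on 𝒯₀. So the map G(𝒯₀) → G(𝒯) is zero. It is also injective, because 0 → 𝒯₀ → 𝒯 → ℂ → 0 splits. ∎

Conditions (E), (K), (H) and (T) are conditions on homotopy limits, and the diagrams of algebras they involve are stable under tensoring. Therefore:

**(∗)** *If Z is local, or periodic, then so are Z^A and the pointwise mapping object hom(L,Z), for all A ∈ 𝒜 and L ∈ V.*

For cubical sets this holds for both the left and the right mapping object.

In the next lemma, ≃ denotes a zigzag of pointwise weak equivalences that is natural in Z.

**Lemma 2.** *Let Z be pointed and local.*

*(a) Ω_C Z ≃ Ω²Z, and Ω_C Z is periodic.*

*(b) If Z is periodic, then Z ≃ Ω_C Z.*

*Proof.* Suppose 0→J→B→Q→0 is admissible and Z^B is pointwise contractible. Then (E) gives natural pointwise weak equivalences

Z^J → holim(Z^0 → Z^Q ← Z^B) ← holim(∗ → Z^Q ← ∗) ≃ ΩZ^Q.  (4)

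(a) The algebra C₀(0,1]⊗A is contractible. By (H), we can therefore apply (4) to the first extension in (2). This gives Z^𝒮 ≃ ΩZ, and hence Ω_C Z ≃ Ω²Z.

For n ≥ 2 and any A, the functor πₙZ(−⊗A) satisfies the hypotheses of Lemma 1, by (H), (K) and the long exact sequence coming from (E). So Ω²Z(𝒯₀⊗A) is contractible. Together with (∗), this shows that Ω_C Z is periodic.

(b) By (T), we can apply (4) to the second extension in (2). Together with (K), this gives Z ≃ Z^𝕂 ≃ ΩZ^𝒮 = Ω_C Z. ∎

## 4. The two model structures on C\*-spaces

### Construction

Let ∅ be the initial object of M. Apply (L) to the projective structure and the maps

∅ → y0,  hocolim(y0 ← yQ → yB) → yJ,  y(𝕂⊗A) → yA,  y(C[0,1]⊗A) → yA,

indexed by all admissible extensions and all A. Since Map(yA,Z) ≃ Z(A), the fibrant objects are the local functors. This is M^un. In the pointed case, adding the maps ∅ → y(𝒯₀⊗A) gives M^st.

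Localizing the injective structure at the same maps gives the versions with monomorphisms as cofibrations. The weak equivalences are the same, since derived mapping spaces depend only on the pointwise weak equivalences.

Triangulation is a Quillen equivalence of the projective structures, and it matches the localizing sets up to weak equivalence. It therefore remains a Quillen equivalence for M^un and for M^st [Hi, 3.3.20].

### Products

**Lemma 3.** *Let N′ be a left Bousfield localization of N, and let ⊗: N₀×N → N be a Quillen bifunctor. Suppose that the cofibrations of N₀ are generated by maps between cofibrant objects. Suppose also that for each source or target P of a generator, the right adjoint of P⊗− preserves N′-fibrant objects. Then i□j is a trivial cofibration of N′ whenever i is a cofibration of N₀ and j is a trivial cofibration of N′.*

*Proof.* The map i□j is a cofibration. By (Q1), each P⊗j is a trivial cofibration of N′. For a generator i: P → P′, the map P′⊗j is a pushout of P⊗j followed by i□j. So i□j is a weak equivalence. The maps i for which i□j is a trivial cofibration are closed under pushouts, transfinite composites and retracts. ∎

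The generating projective cofibrations of M have sources and targets of the form P = yA⊗L. The right adjoints of P⊗− and −⊗P have the form Z ↦ hom(L,Z^A). By (∗) and Lemma 3, applied on each side, M^un and M^st are monoidal model categories. Their unit yℂ is cofibrant. Taking N₀ = V shows that these structures and their injective versions are V-model categories.

For simplicial sets the product is symmetric, so the homotopy categories are closed symmetric monoidal [Ho1, §4.3]. Triangulation is strong monoidal, so it transports the symmetry to the cubical homotopy categories.

### Compact generators

Work in pointed M^un or in M^st. For fibrant Z we have

[yA⊗Sⁿ, Z] = πₙZ(A).  (5)

If all these sets are trivial, then Z is pointwise contractible. So the objects yA⊗Sⁿ generate.

Filtered colimits preserve pointwise weak equivalences. They are therefore homotopy colimits, and so they also preserve the localized weak equivalences. They preserve fibrant objects too, by the form of (E), (K), (H) and (T).

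Consequently, if X ↦ X^f is a fibrant replacement functor and (X_α) is a filtered diagram, then colim X_α^f is a fibrant replacement of colim X_α. By (5),

[yA⊗Sⁿ, colim X_α] = colim [yA⊗Sⁿ, X_α].

Applying this to the finite subwedges of a wedge of cofibrant objects proves compactness.

### Stability

By Lemma 2 we have Ω² ≅ Ω_C ≅ id on Ho(M^st). This has three consequences.

- Ω is an equivalence. So M^st is stable, and its homotopy category is triangulated [Ho1, §7.1].
- C⊗− is a Quillen equivalence of M^st.
- C ≅ yℂ in Ho(M^st), by Yoneda's lemma, since [C,Z] = [yℂ, Ω_C Z] ≅ [yℂ, Z].

For an admissible extension, the first two kinds of localizing maps make yQ → yB → yJ a homotopy cofibre sequence. It therefore gives a distinguished triangle.

## 5. Comparison with spectra

We treat sequential and symmetric spectra at the same time.

### The model structures

Let N be pointed M^un or M^st. In each level, Fₙ(j) is a finite, possibly empty, wedge of maps C^{⊗k}⊗j. It is thus a levelwise cofibration, or a levelwise trivial cofibration, whenever j is a cofibration or a trivial cofibration of N.

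Colimits of spectra are formed levelwise. So Kan's transfer criterion [Hi, 11.3.2] gives a combinatorial *level structure over N*, generated by the maps Fₙ(j), whose weak equivalences and fibrations are defined levelwise. It is left proper and a V-model category, because both properties can be checked levelwise. Its cofibrations are the projective ones. They are the same for both choices of N, because the trivial fibrations are the same. For symmetric spectra the level structure is monoidal, since FₘX ∧ FₙY = Fₘ₊ₙ(X⊗Y).

Apply (L) to the canonical maps Fₙ₊₁(C⊗yA) → Fₙ(yA). Mapping them into a level fibrant spectrum E gives the maps Eₙ(A) → (Ω_C Eₙ₊₁)(A). For N = M^un, the fibrant objects are therefore exactly the Ω_C-spectra. This is the model structure in A(2) and A(4).

By (∗), the cotensor with L ∈ V preserves Ω_C-spectra. In the symmetric case, so does the right adjoint of Fₘ(yA⊗L)∧−, which sends E to the shifted spectrum n ↦ hom(L, (Eₙ₊ₘ)^A). By Lemma 3, the localized structure is a V-model category, and it is monoidal in the symmetric case.

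### Proof of Theorem B

By Lemma 2(a), **every term of an Ω_C-spectrum is periodic**. Hence the localized structures built from M^un and from M^st have the same fibrant objects. By (Q3) they are equal. In particular, Σ^∞ is a left Quillen functor on M^st, with right adjoint E ↦ E₀. We check the two conditions in (Q2).

For an Ω_C-spectrum E, Lemma 2(b) gives natural equivalences

E₀ ≃ (Ω_C)ⁿEₙ ≃ Eₙ.  (6)

So the right adjoint reflects weak equivalences between fibrant objects.

Now let X be cofibrant, and let Σ^∞X → E be a fibrant replacement in the *level* structure over M^st. Thus each map C^{⊗n}⊗X → Eₙ is a weak equivalence of M^st with fibrant target. The composite

C^{⊗n}⊗X → Eₙ → Ω_C Eₙ₊₁

is adjoint to the weak equivalence C^{⊗(n+1)}⊗X → Eₙ₊₁. Since C⊗− is a Quillen equivalence of M^st, the composite is a weak equivalence.

It follows that Eₙ → Ω_C Eₙ₊₁ is a weak equivalence between periodic functors, and hence a pointwise one. So E is already an Ω_C-spectrum. The derived unit is therefore the weak equivalence X → E₀.

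The other assertions of Theorem B were proved in §4. ∎

### Proof of Theorem A

Parts (1) and (2), and the model structure in (4), have been established above.

For (3), transport the triangulation, the triangles, the product and the compact generators of Ho(M^st) along Theorem B. The functor H\* → SH\* then corresponds to the derived functor of the identity M^un → M^st, which is symmetric monoidal. The object C becomes isomorphic to the unit. By (6) and Yoneda's lemma, FₘX ≅ F₀X in SH\* for cofibrant X, which gives the stated generators.

For (4), the Quillen equivalence Σ^∞: M^st → Spt^Σ commutes with tensoring by C. So C∧− is a Quillen equivalence. The forgetful functor U preserves limits and colimits, so it has a left adjoint. It is right Quillen for the level structures and preserves Ω_C-spectra, so it is right Quillen by (Q1). Finally (UE)₀ = E₀, and both functors E ↦ E₀ are right Quillen equivalences to M^st. Hence U is one too.

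Part (5) follows from Theorem B and the comparison by triangulation in §4. ∎

**Remarks.**

1. The proof applies unchanged to separable C\*-algebras with an action of a locally compact group and equivariant admissible extensions. Give 𝕂, 𝒮 and 𝒯 the trivial action. Lemma 1 is then applied to πₙZ(−⊗A) on algebras with trivial action.
2. Condition (T) is not automatic. The Murray–von Neumann monoid, viewed as a discrete C\*-space, is local. It is not periodic, since it is nontrivial and its double loop space is a point.

## 6. KK-theory and other consequences

This section is not needed for Theorems A and B.

**Corollary.** *The right adjoint of Σ^∞: H\* → SH\* is fully faithful. A map in H\* becomes invertible in SH\* if and only if its double suspension is invertible in H\*. The slice filtration of [Øs, §6] is constant.*

*Proof.* The first claim holds because M^st is a localization of M^un. For the second, Lemma 2 shows that the periodic functors are, up to equivalence, the functors Ω²Z with Z local. For the third, the q-th stage of the filtration is a localizing subcategory containing all C^{⊗q}⊗Σ^∞yA ≅ Σ^∞yA, and these objects generate SH\*. ∎

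Østvær also represents KK-theory in H\*, using the Waldhausen K-theory of categories of representations [Øs, §3.5]. We obtain representability with a more elementary object, and make no claim about his particular one.

We also compute the stable maps between C\*-algebras. The relation of this kind of construction to KK-theory is left open in the introductions of [Ma] and [Bu]. Analogous embeddings into other categories are proved in [Ma] and, for discrete algebras, in [Ga]. Computing the endomorphism ring of the sphere spectrum is posed as a problem in [Øs, §1].

Let qA be the kernel of the fold map A∗A → A, and let π: qA → A be the restriction of id∗0. We use three classical facts about KK-theory.

- **(K1)** A homotopy invariant, 𝕂-stable, split exact functor from 𝒜 to an additive category factors uniquely through KK [Hig].
- **(K2)** The map π is a KK-equivalence. The homotopy classes of maps φ: qA → 𝕂⊗B, under block sum, form a group isomorphic to KK(A,B). The isomorphism is φ ↦ κ⁻¹φπ⁻¹, where κ: B → 𝕂⊗B is the corner embedding [Cu2].
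- **(K3)** If a surjection p: B → Q has a completely positive splitting, then the inclusion of ker p in the mapping cone of p is a KK-equivalence [CS].

Fact (K3) is usually stated for contractive splittings, but this is no restriction. Given a completely positive splitting s and an approximate unit (uₙ) of Q, put gₙ = max(1, s(uₙ²))^{−1/2}. Then x ↦ gₙs(uₙxuₙ)gₙ is a completely positive contraction lifting x ↦ uₙxuₙ. Maps with such lifts are closed under pointwise limits [Ar, Theorem 6].

Take V to be pointed simplicial sets. Let R_A(B) be the singular complex of Hom(qA, 𝕂⊗B) in the point-norm topology, pointed by 0.

**Theorem C.** *Use the minimal convention. Then R_A is periodic, and there are natural isomorphisms H\*(yB⊗Sⁿ, R_A) ≅ KKₙ(A,B). The assignment A ↦ Σ^∞yA extends to a fully faithful functor KK^op → SH\*. Under either convention, the endomorphism ring of the sphere spectrum is ℤ.*

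*Proof.* By (K2), πₙR_A(B) = KK(A, C₀(ℝⁿ)⊗B). Block sum makes R_A(B) a grouplike H-space, naturally in B. So R_A sends KK-equivalences to weak equivalences, which gives (H) and (K). It sends the mapping cone of p to the homotopy fibre of R_A(p), so (K3) gives (E). Lemma 1, applied to the functors KKₙ(A, −⊗B), gives (T). The first formula now follows from (5).

The functor y: 𝒜 → Ho(M^st)^op satisfies the hypotheses of (K1), so it extends to KK. By (K2), full faithfulness amounts to the bijectivity of

θ: π₀R_A(B) → [yB, y(qA)],  θ(φ) = y(φ)∘y(κ)⁻¹.

For X ∈ M, let ΦX(B) be the diagonal of the bisimplicial set n ↦ X(C(Δⁿ)⊗𝕂⊗B). The maps b ↦ 1⊗e⊗b induce a natural map η_X: X → ΦX. If X is local, then η_X is a pointwise weak equivalence, by (H) and (K).

Let h = Hom(qA,−), pointed by 0. Then h ≃ y(qA) and Φh = R_A. Choose a fibrant replacement r: h → W in M^st. The composite Φ(r)∘η_h = η_W∘r is a weak equivalence, so η_h is a split monomorphism in Ho(M^st). It therefore induces an injection

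ρ: [yB, y(qA)] → [yB, R_A] = π₀R_A(B).

Apply the bijection π₀R_A(κ) to ρθ(φ) and to φ. The two resulting maps qA → 𝕂⊗𝕂⊗B differ by the flip of 𝕂⊗𝕂. The flip is conjugation by a self-adjoint unitary, so it is homotopic to the identity. Hence ρθ = id. Since ρ is injective, θ is bijective.

Under the maximal convention the same proof works for A = ℂ. Indeed, for every surjection, the inclusion of the kernel in the mapping cone is a K-theory isomorphism. So under both conventions the endomorphism ring of Σ^∞yℂ is KK(ℂ,ℂ) = ℤ. ∎
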